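\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bb}{\mathbf b}
\newcommand{\JJ}{\mathbf J}
\newcommand{\B}{\mathrm B}
\newcommand{\tv}{\pitchfork}
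\newcommand{\bd}{\partial\Gamma}
\newcommand{\bdd}{\partial\Gamma^{(2)}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof for locally homogeneous Axiom A flows]{Locally homogeneous Axiom A flows\\ for Anosov subgroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an Anosov subgroup $\Gamma$ of a semisimple real Lie group $G$ and an additive character $\bb$ of the Levi subgroup that is positive on the limit cone, Delarue, Monclair and Sanders found a domain of proper discontinuity in $G/\ker\bb$ whose quotient carries an analytic Axiom A flow. We give a short proof of their theorem. Proper discontinuity, compactness of the non-wandering set and hyperbolicity all follow from one dichotomy, which we read off from the dynamics of $\Gamma$ on flag manifolds. No Cartan projection, auxiliary linear representation or previously constructed flow space is needed. We also correct the criterion for the flow to be contact.
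\end{abstract}

\maketitle

\section{Introduction}

Anosov subgroups, introduced by Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}, are higher rank analogs of convex cocompact groups. In rank one, a torsion-free convex cocompact group comes with an Axiom A flow, namely the geodesic flow of its quotient. Delarue, Monclair and Sanders constructed a locally homogeneous substitute for this flow, first for projective Anosov subgroups \cite{DMS1} and then for all Anosov subgroups \cite{DMS2}. The purpose of this article is to derive their general theorem directly from the convergence property in the definition of an Anosov subgroup.

Throughout, $G$ is a non-compact semisimple real Lie group with finite center and finitely many components, and $\Theta$ is a non-empty subset of the set $\Delta$ of simple restricted roots. It determines opposite parabolic subgroups $P^\pm=LN^\pm$ with common Levi factor $L$, and flag manifolds $\F^\pm=G/P^\pm$. We write $g^\pm:=gP^\pm$ for $g\in G$. Two flags are \emph{transverse}, written $\tv$, if they are $g^+$ and $g^-$ for some $g$.

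\subsection{Homogeneous flows}

Let $\bb\in\Hom(L,\R)$ be non-zero, with kernel $H$ and differential $\beta:=d_e\bb$. The space $\LL_\bb:=G/H$ is a principal $\R$-bundle over $G/L$, with the analytic flow
\[
\phi^t(gH):=g\ell H,\qquad\text{where $\ell\in L$ is any element with $\bb(\ell)=t$.}
\]
For $Y\in\fg$ put $g\cdot Y:=\frac{d}{ds}\big|_{s=0}\,g\exp(sY)H$. There is an analytic splitting
\begin{equation}\label{eq:split}
T\LL_\bb=E^-\oplus E^0\oplus E^+,\qquad E^\pm_{gH}:=g\cdot\fn^\mp,
\end{equation}
where $E^0$ is the flow direction and $\fn^\pm$ is the Lie algebra of $N^\pm$. It is invariant under $G$, and also under the flow because
\begin{equation}\label{eq:dphi}
d\phi^{\bb(\ell)}(g\cdot Y)=(g\ell)\cdot\Ad(\ell^{-1})Y\qquad\forall\,\ell\in L.
\end{equation}
The \emph{canonical $1$-form} $\tau$ vanishes on $E^-\oplus E^+$ and equals $1$ on the generator of $\phi^t$.

\subsection{Results}

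Let $\Gamma<G$ be $\Theta$-Anosov with boundary maps $\xi^\pm:\bd\to\F^\pm$ (Definition~\ref{def:anosov}), and let $\bdd$ be the set of pairs of distinct points of $\bd$. Following \cite{DMS2}, consider the subsets of $G/L$
\begin{align*}
\Omega&:=\{gL \mid \text{for each }z\in\bd,\ \ g^+\tv\xi^-(z)\ \text{ or }\ g^-\tv\xi^+(z)\},\\
\Lambda&:=\{gL \mid (g^+,g^-)=(\xi^+(z),\xi^-(z'))\text{ for some }(z,z')\in\bdd\},
\end{align*}
and their respective preimages $\widetilde\M_\bb$ and $\widetilde\K_\bb$ in $\LL_\bb$. Let $\mathcal L_\Theta(\Gamma)\subset\fa_\Theta$ be the orthogonal projection of the closed cone spanned by the Jordan projections $\lambda(\gamma)$, $\gamma\in\Gamma$, and let $\mathcal L_\Theta(\Gamma)^*$ be its dual cone. The four statements below are lettered as in \cite{DMS2}.

\subsubsection{Domains of proper discontinuity}

\begin{introthm}\label{thm:A}
Suppose that $\beta\in\operatorname{Int}(\mathcal L_\Theta(\Gamma)^*)$. Then $\widetilde\M_\bb$ is non-empty, open, invariant under $\Gamma$ and $\phi^t$, and contains $\widetilde\K_\bb$. The action of $\Gamma$ is properly discontinuous on $\widetilde\M_\bb$ and cocompact on $\widetilde\K_\bb$. For torsion-free $\Gamma$, the quotient $\M_\bb:=\Gamma\backslash\widetilde\M_\bb$ is thus a $(G,\LL_\bb)$-manifold with a complete analytic flow.
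\end{introthm}

Write $L=A_\Theta\times M_\Theta$ for the Langlands decomposition.

\begin{introcor}\label{cor:B}
The group $\Gamma$ acts properly discontinuously on the preimage $\widetilde{\mathcal N}$ of $\Omega$ in $G/M_\Theta$, which is non-empty, open and $A_\Theta$-invariant. If $\Gamma$ is torsion-free and $\bb$ is as in Theorem~\ref{thm:A}, then $\Gamma\backslash\widetilde{\mathcal N}\to\M_\bb$ is a principal $\R^{|\Theta|-1}$-bundle.
\end{introcor}

\subsubsection{The quotient flow}

Let $\B$ be the Killing form and $\Sigma_\Theta^+$ the set of restricted roots occurring in $\fn^+$.

\begin{introthm}\label{thm:C}
In Theorem~\ref{thm:A}, assume that $\Gamma$ is torsion-free, and put $\K_\bb:=\Gamma\backslash\widetilde\K_\bb$.
\begin{enumerate}
\item The flow $\phi^t$ on $\M_\bb$ satisfies Axiom A, with non-wandering set $\K_\bb$.
\item Over $\K_\bb$, the splitting \eqref{eq:split} descends to the hyperbolic splitting, with $E^-$ stable and $E^+$ unstable. If $\Gamma$ is not cyclic, then $\K_\bb$ is a single basic set.
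\item The form $\tau$ is contact if and only if $\B(\beta,\alpha)\neq0$ for all $\alpha\in\Sigma^+_\Theta$.
\end{enumerate}
\end{introthm}

\begin{introthm}\label{thm:D}
Under the same assumptions, the flow on $\K_\bb$ is bi-H\"older conjugate to Sambarino's refraction flow with parameter $\beta$.
\end{introthm}

Theorem~\ref{thm:C} departs from the statement printed in \cite{DMS2} at two points, in both cases by necessity. For $\Gamma\simeq\Z$ the set $\K_\bb$ consists of two closed orbits, so it is not a single basic set. Also, the criterion given there in part (3) is false as stated; see Example~\ref{ex:contact}.

\subsection{Earlier proofs}

The proof in \cite{DMS2} realizes $\LL_\bb$ by multidensities and estimates the resulting cocycles. It imports the growth of Jordan projections from \cite{GGKW}, cocompactness from Sambarino's reparametrization theorem \cite{Sam}, and hyperbolicity from the equivalence \cite{KLP} with the original definition of Anosov representations by a contracting flow.

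Guedes Bonthonneau--Lefeuvre--Weich \cite[\S7]{BLW} extended the domain to transverse subgroups; properness over the limit set had been proved by Kim--Oh--Wang \cite[Thm.~9.1]{KOW}. The closest work, and the shortest proof of proper discontinuity that we know of, is that of Edwards--Lee--Oh \cite[\S3]{ELO}. For Zariski dense transverse groups they study returns to a compact set and show that the Levi factor of a return contracts, an estimate that they note also follows from \cite[Lemma~7.10]{BLW}. They do so by taking a Cartan decomposition of that factor, determining the Weyl group element that appears, and invoking comparison lemmas for Cartan projections and limit flags. For projective Anosov subgroups, Wang--Yao--Zhang \cite{WYZ} recover the Axiom A property through the geometry of paracomplex hyperbolic space.

We take the sets $\Omega$ and $\Lambda$ from \cite{DMS1,DMS2}, and the viewpoint of returns is that of \cite{BLW,ELO}. The device of multiplying a sequence by a fixed element to make it proximal is used in \cite{DMS1,DMS2} and is in the spirit of \cite{AMS}. What we add is a direct proof of the contraction, and the observation that the whole theorem follows from it.

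\subsection{Structure of the paper and proof strategy}

Write $\gamma_n=g_n\ell_nh_n^{-1}$, where $\ell_n\in L$ and $g_n,h_n$ converge. The element $\ell_n$ acts \emph{linearly} in the standard chart of $\F^+$. So as soon as $\gamma_n$ collapses a neighborhood of the center of the chart, these linear maps tend to zero. The definition of $\Omega$ says that this happens for $(\gamma_n)$ or for its inverse. Comparing $\ell_n$ with a conjugate of $\gamma_n$ in $L$ then gives $\bb(\ell_n)\to\pm\infty$.

After the background in Section~\ref{sec:background}, we prove this dichotomy in Section~\ref{sec:anosov} and deduce Theorem~\ref{thm:A}, Corollary~\ref{cor:B} and Theorem~\ref{thm:D}. Theorem~\ref{thm:C} is proved in Sections~\ref{sec:dynamics} and~\ref{sec:contact}. Besides the standard facts in Section~\ref{sec:background}, we use Brouwer's fixed point theorem and, for Theorem~\ref{thm:D} only, the H\"older continuity of boundary maps.

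\section{Background}\label{sec:background}

\subsection{Dynamics}

A point $x$ is \emph{non-wandering} if $\phi^{t_n}(x_n)\to x$ for some $x_n\to x$ and $t_n\to+\infty$. A compact invariant set is \emph{hyperbolic} if over it the tangent bundle is the sum of the flow direction and two continuous invariant subbundles, contracted at a uniform exponential rate in positive and in negative time respectively. \emph{Axiom A} asks that the non-wandering set be compact, hyperbolic, and equal to the closure of the periodic points. A hyperbolic set is \emph{basic} if it contains a dense orbit and a dense set of periodic points, and equals $\bigcap_t\phi^t(U)$ for some neighborhood $U$.

\subsection{Hyperbolic groups}

Let $\Gamma$ be a hyperbolic group with a finite symmetric generating set $S$. We use the following facts \cite{Gro,GH}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} A sequence leaving every finite set has a subsequence with $\gamma_n\to z_+$ and $\gamma_n^{-1}\to z_-$, where $z_\pm\in\bd$. For $f\in\Gamma$, the corresponding limits of $(f\gamma_n)$ are $fz_+$ and $z_-$. One can choose $f$ with $fz_+\neq z_-$.
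\item\label{H2} Distinct boundary points are joined by a geodesic in the Cayley graph. The set $D\subset\bdd$ of pairs joined by a geodesic through $e$ is compact.
\item\label{H3} The pairs $(\gamma^+,\gamma^-)$ of attracting and repelling fixed points of infinite order elements are dense in $\bdd$. If $\Gamma$ is not virtually cyclic, it has a dense orbit in $\bdd$ \cite[8.2.G, 8.2.H]{Gro}.
\end{enumerate}
If the last claim in \ref{H1} failed, $\Gamma$ would fix $z_+=z_-$. It would then be virtually cyclic and fix its other boundary point $y$, whereas $\gamma_ny\to z_+$.

\subsection{Parabolic and Levi subgroups}

Fix a Cartan subspace $\fa$ with closed Weyl chamber $\fa^+$. We use the same structure theory as \cite[\S3]{DMS2}; see \cite[Ch.~VII]{Kna}. For disconnected $G$ this includes the convention that each hyperbolic adjoint orbit meets $\fa^+$ exactly once, which is needed to define $\lambda:G\to\fa^+$. The group $L$ is the centralizer of $\fa_\Theta=\bigcap_{\alpha\in\Delta\setminus\Theta}\ker\alpha$.
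\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The product map $N^-\times L\times N^+\to G$, the charts $\fn^\mp\to\F^\pm$, $Y\mapsto\exp(Y)P^\pm$, and the map $G/L\to\F^+\times\F^-$, $gL\mapsto(g^+,g^-)$, are open embeddings. In particular, transversality is an open condition.
\item\label{L2} Every $\bb\in\Hom(L,\R)$ vanishes on $M_\Theta$. Its differential, extended by zero on $\fn^\pm$, equals $\B(X_\bb,\cdot)$ for some $X_\bb\in\fa_\Theta$. In particular, on $\fa$ it factors through the orthogonal projection to $\fa_\Theta$.
\end{enumerate}

\begin{lem}\label{lem:jordan}
If $m\in L$ and $\Ad(m)|_{\fn^-}$ has spectral radius less than $1$, then every $\bb\in\Hom(L,\R)$ satisfies $\bb(m)=d_e\bb(\lambda(m))$.
\end{lem}

\begin{proof}
The elliptic, hyperbolic and unipotent Jordan factors of $m$ centralize $\fa_\Theta$, so they lie in $L$. The character $\bb$ vanishes on the first and the last. After conjugation in $L$, the hyperbolic factor is $\exp X$ with $X$ in the Weyl chamber of $L$, that is, $X\in\fa$ and $\alpha(X)\geq0$ for $\alpha\in\Delta\setminus\Theta$. For $\alpha\in\Theta$, the number $e^{-\alpha(X)}$ is the modulus of an eigenvalue of $\Ad(m)|_{\fn^-}$, so $\alpha(X)>0$. Hence $X\in\fa^+$ and $X=\lambda(m)$.
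\end{proof}

\section{Anosov subgroups}\label{sec:anosov}

We work with the same definition as \cite[\S7]{DMS2}, which comes from \cite{KLP}.

\begin{definition}\label{def:anosov}
A discrete hyperbolic subgroup $\Gamma<G$ is \emph{$\Theta$-Anosov} if it admits continuous equivariant maps $\xi^\pm:\bd\to\F^\pm$ with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $z\neq z'$, then $\xi^+(z)\tv\xi^-(z')$.
\item\label{A2} If $\gamma_n\to z_+$ and $\gamma_n^{-1}\to z_-$, then for both signs $\gamma_nx\to\xi^\pm(z_+)$, locally uniformly on the set of $x\in\F^\pm$ transverse to $\xi^\mp(z_-)$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:diag}
The flags $\xi^+(z)$ and $\xi^-(z)$ are never transverse. Hence $\xi^\pm$ are injective, and $gL\in\Lambda$ whenever $g^+\in\xi^+(\bd)$ and $g^-\in\xi^-(\bd)$.
\end{lem}

\begin{proof}
Choose $\gamma_n\to z$ with $\gamma_n^{-1}\to z'$. Every $x\in\F^+$ transverse to $\xi^-(z')$ satisfies $\gamma_nx\to\xi^+(z)$. If $\xi^+(z)\tv\xi^-(z)$, then \ref{A2} for $(\gamma_n^{-1})$ gives $x=\gamma_n^{-1}(\gamma_nx)\to\xi^+(z')$. A non-empty open subset of $\F^+$ would thus be a single point, which is absurd.
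\end{proof}

\subsection{Admissible characters}

Consider the Jacobian character
\[
\JJ(\ell):=-\log\big|\det\Ad(\ell)|_{\fn^-}\big|.
\]
We call a non-zero character $\bb$ \emph{admissible} if, for some $\varepsilon>0$,
\begin{equation}\label{eq:adm}
\beta(\lambda(\gamma))\geq\varepsilon\,d_e\JJ(\lambda(\gamma))\qquad\forall\,\gamma\in\Gamma.
\end{equation}
Clearly $\JJ$ is admissible. So is any $\bb$ as in Theorem~\ref{thm:A}, by \ref{L2} and because $\beta-\varepsilon\,d_e\JJ\in\mathcal L_\Theta(\Gamma)^*$ for small $\varepsilon$. From now on we assume only that $\bb$ is admissible.

\subsection{Returns}

\begin{definition}
A \emph{return} is a sequence in $\Gamma$ together with a factorization
\[
\gamma_n=g_n\ell_nh_n^{-1},\qquad \ell_n\in L,
\]
such that $g_n\to g$ and $h_n\to h$ in $G$, while $\gamma_n\to z_+$ and $\gamma_n^{-1}\to z_-$ with $z_\pm\in\bd$. Its \emph{inverse} is the return $\gamma_n^{-1}=h_n\ell_n^{-1}g_n^{-1}$.
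\end{definition}

\begin{lem}\label{lem:contract}
For a return, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h^+\tv\xi^-(z_-)$;
\item $g^+=\xi^+(z_+)$ and $\Ad(\ell_n)|_{\fn^-}\to0$;
\item $g^-\tv\xi^+(z_+)$;
\item $h^-=\xi^-(z_-)$ and $\Ad(\ell_n^{-1})|_{\fn^+}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (i). For $Y\in\fn^-$ near $0$, the flag $h\exp(Y)P^+$ is transverse to $\xi^-(z_-)$, so \ref{A2} gives
\[
\exp(\Ad(\ell_n)Y)P^+=g_n^{-1}\gamma_nh_n\exp(Y)P^+\longrightarrow g^{-1}\xi^+(z_+).
\]
Taking $Y=0$ shows that the limit is $P^+$. By \ref{L1}, $\Ad(\ell_n)Y\to0$ for all small $Y$, and (ii) follows. Next, (ii) implies (iii) because $g^+\tv g^-$. The same two steps, applied to $(\gamma_n^{-1})$ acting on $\F^-$, give (iii)$\Rightarrow$(iv)$\Rightarrow$(i).
\end{proof}

A return with these properties will be called \emph{contracting}.

\begin{lem}\label{lem:escape}
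Every contracting return satisfies $\bb(\ell_n)\to+\infty$.
\end{lem}

\begin{proof}
Multiplying $\gamma_n$ and $g_n$ on the left by a fixed $f\in\Gamma$ changes neither $\ell_n$ nor condition (i). By \ref{H1} we may therefore assume that $z_+\neq z_-$, so that $\xi^+(z_+)\tv\xi^-(z_-)$.

By \ref{A2}, each sufficiently small closed ball around $\xi^+(z_+)$ is mapped into itself by $\gamma_n$ for large $n$. Brouwer's theorem yields fixed points of $\gamma_n$ converging to $\xi^+(z_+)=g^+$. In the same way, $\gamma_n^{-1}$ has fixed points converging to $\xi^-(z_-)=h^-$. For large $n$ these two fixed points are transverse. We can write them as $c_n^+$ and $c_n^-$, where $c_n\to c$ in $G$, $c^+=g^+$ and $c^-=h^-$. Then
\[
\gamma_n=c_nm_nc_n^{-1}\qquad\text{with }m_n\in L.
\]
This is again a return, and it satisfies (i). Hence $\Ad(m_n)|_{\fn^-}\to0$. Since $\lambda(m_n)=\lambda(\gamma_n)$, Lemma~\ref{lem:jordan} and \eqref{eq:adm} give, for large $n$,
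\[
\bb(m_n)\geq\varepsilon\,\JJ(m_n)\longrightarrow+\infty.
\]

To compare $\ell_n$ with $m_n$, extend $\bb$ continuously to the open set $N^-LN^+$ by $\hat\bb(u\ell v):=\bb(\ell)$. As $L$ normalizes $N^\pm$, we have $\hat\bb(x\ell)=\hat\bb(\ell x)=\hat\bb(x)+\bb(\ell)$ for $\ell\in L$. The limits $c^{-1}g\in P^+$ and $c^{-1}h\in P^-$ both lie in $N^-LN^+$. We may thus apply $\hat\bb$ to the identity $(c_n^{-1}g_n)\ell_n=m_n(c_n^{-1}h_n)$, which shows that
\[
\bb(\ell_n)-\bb(m_n)=\hat\bb(c_n^{-1}h_n)-\hat\bb(c_n^{-1}g_n)
\]
converges.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Consider a return with $hL\in\Omega$. Either it is contracting and $\bb(\ell_n)\to+\infty$, or its inverse is contracting and $\bb(\ell_n)\to-\infty$.
\end{prop}

\begin{proof}
By the definition of $\Omega$, we have $h^+\tv\xi^-(z_-)$ or $h^-\tv\xi^+(z_-)$. The former is condition (i) for the return, and the latter is condition (iii) for its inverse. Now apply Lemma~\ref{lem:escape}.
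\end{proof}

\subsection{Proper discontinuity and cocompactness}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The set $\Omega$ is $\Gamma$-invariant, and it is open because $\bd$ is compact and transversality is open. It contains $\Lambda$ by \ref{A1}, since any boundary point differs from at least one member of a pair in $\bdd$. If $\Gamma$ is infinite then $\Lambda\neq\emptyset$, and if $\Gamma$ is finite then $\Omega=G/L$. So $\widetilde\M_\bb$ is non-empty and open, and it is a union of flow lines.

\emph{Proper discontinuity.} Suppose that infinitely many elements of $\Gamma$ fail to move some compact subset of $\widetilde\M_\bb$ off itself. Extracting a subsequence and lifting to $G$, we obtain a return with $hL\in\Omega$ and $\gamma_nh_nH=g_nH$. Then $\bb(\ell_n)=0$ for all $n$, contradicting Proposition~\ref{prop:dichotomy}. In particular, stabilizers are finite, and the action is free when $\Gamma$ is torsion-free.

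\emph{Cocompactness.} Choose a compact set $C\subset G$ whose image in $G/L$ is the image of $D$ under $\xi:=(\xi^+,\xi^-)$. Let $gH\in\widetilde\K_\bb$, say $(g^+,g^-)=\xi(z,z')$, and let $(\gamma_n)_{n\in\Z}$ be a geodesic from $z'$ to $z$. Since $\gamma_n^{-1}(z,z')\in D$, we can write
\[
\gamma_n=g\ell_nh_n^{-1},\qquad \ell_n\in L,\quad h_n\in C.
\]
The elements $\ell_n^{-1}\ell_{n+1}$ lie in the compact set $L\cap C^{-1}SC$. So $|\bb(\ell_{n+1})-\bb(\ell_n)|\leq R$, with $R$ independent of $n$ and $g$.

Some subsequence with $n\to+\infty$ is a return with $z_+=z$. It satisfies (iii), because $g^-\tv\xi^+(z)$. Some subsequence with $n\to-\infty$ is a return with $z_+=z'$. Its inverse satisfies (i), because $g^+\tv\xi^-(z')$. By Lemma~\ref{lem:escape}, $\bb(\ell_n)$ takes both signs, and therefore $|\bb(\ell_n)|\leq R$ for some $n$. For this $n$, the point $\gamma_n^{-1}gH=\phi^{-\bb(\ell_n)}(h_nH)$ lies in the compact subset $\phi^{[-R,R]}(CH/H)$ of $\widetilde\K_\bb$.
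\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The set $\widetilde{\mathcal N}$ maps continuously and equivariantly to $\widetilde\M_\JJ$, so the action on it is properly discontinuous. For any admissible $\bb$, the map $\widetilde{\mathcal N}\to\widetilde\M_\bb$ is a $\Gamma$-equivariant principal bundle with group $H/M_\Theta\simeq\R^{|\Theta|-1}$. It descends to the quotients when $\Gamma$ is torsion-free, since the action on the base is then free and proper.
\end{proof}

\begin{rem}
Lemma~\ref{lem:contract} uses only \ref{A2}. It therefore holds for $\Theta$-transverse groups, with the limit set in place of $\bd$. If the hypothesis on $\bb$ is stated, as in \cite{ELO}, in the form $\beta(\mu(\gamma))\to+\infty$ with $\mu$ the Cartan projection, then Lemma~\ref{lem:escape} needs no fixed points. Indeed, the proof of Lemma~\ref{lem:jordan}, run with the Cartan decomposition of $L$, gives $\bb(\ell_n)=\beta(\mu(\ell_n))$ for large $n$, and $\mu(\ell_n)-\mu(\gamma_n)$ is bounded \cite[Lemma~4.6]{Ben}. This recovers proper discontinuity in that setting as well.
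\end{rem}

\subsection{Refraction flows}

A smooth section $\sigma$ of $\LL_\bb\to G/L$ defines a cocycle $\kappa$ by $\gamma\sigma(x)=\phi^{\kappa(\gamma,x)}(\sigma(\gamma x))$. The \emph{refraction flow} is the translation flow on the quotient of $\bdd\times\R$ by the action
\[
\gamma(\mathbf z,t):=\big(\gamma\mathbf z,\ t+\kappa(\gamma,\xi(\mathbf z))\big).
\]
Up to the sign convention for $t$, the flow of \cite{Sam} corresponds to the section $\sigma(kuL)=kuH$, with $k$ in the maximal compact subgroup and $u\in N^+$. In that case $\kappa$ is the Iwasawa cocycle composed with $\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{lem:diag}, the map $(\mathbf z,t)\mapsto\phi^t(\sigma(\xi(\mathbf z)))$ is a bijection from $\bdd\times\R$ onto $\widetilde\K_\bb$. It is equivariant and turns translations into $\phi^t$. As $\K_\bb$ is compact, it suffices to show that this map is locally bi-H\"older, and hence that $\xi^\pm$ are bi-H\"older onto their images.

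The boundary maps of an Anosov subgroup are H\"older continuous for a visual metric on $\bd$ and Riemannian metrics on $\F^\pm$ \cite[Thm.~6.1]{BCLS}. For the inverses, let $z\neq z'$, and let $\gamma$ be a vertex nearest to $e$ on a geodesic joining them. The word length $|\gamma|$ equals the Gromov product $(z|z')_e$ up to a bounded error, and $\gamma^{-1}(z,z')\in D$. By compactness of $D$ and injectivity, the flags $\gamma^{-1}\xi^\pm(z)$ and $\gamma^{-1}\xi^\pm(z')$ are at distance at least some uniform $d_0>0$. If $A>1$ is a Lipschitz constant for the elements of $S$ on $\F^\pm$, then
\[
d\big(\xi^\pm(z),\xi^\pm(z')\big)\geq d_0A^{-|\gamma|}.
\]
The right side is comparable to a fixed power of the visual distance from $z$ to $z'$.
\end{proof}

\section{Dynamics on the quotient}\label{sec:dynamics}

Assume now that $\Gamma$ is torsion-free, and fix a Riemannian metric on $\M_\bb$.

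\subsection{Long orbit segments}

\begin{lem}\label{lem:segments}
Suppose that $x_n\to\Gamma gH$ and $y_n:=\phi^{t_n}(x_n)\to\Gamma hH$ in $\M_\bb$, with $t_n\to+\infty$. Then $g^+\in\xi^+(\bd)$ and $h^-\in\xi^-(\bd)$. Moreover, along a subsequence,
\[
\big\|d\phi^{t_n}|_{E^-_{x_n}}\big\|\to0\qquad\text{and}\qquad\big\|d\phi^{-t_n}|_{E^+_{y_n}}\big\|\to0.
\]
\end{lem}

\begin{proof}
Write $x_n=\Gamma g_nH$ and $y_n=\Gamma h_nH$ with $g_n\to g$ and $h_n\to h$. Then $g_n\ell_n=\gamma_nh_n$ for some $\gamma_n\in\Gamma$ and $\ell_n\in L$ with $\bb(\ell_n)=t_n$. Since $t_n\to+\infty$, the sequence $(\gamma_n)$ leaves every finite set, so a subsequence is a return. By Proposition~\ref{prop:dichotomy} it is contracting. By \eqref{eq:dphi}, the two derivatives are represented in the convergent frames $Y\mapsto g_n\cdot Y$ and $Y\mapsto h_n\cdot Y$ by $\Ad(\ell_n^{-1})|_{\fn^+}$ and $\Ad(\ell_n)|_{\fn^-}$. All claims now follow from (ii) and (iv) of Lemma~\ref{lem:contract}.
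\end{proof}

\subsection{Proof of Axiom A}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1) and (2)]
The set $\K_\bb$ is flow-invariant, and compact by Theorem~\ref{thm:A}.

\emph{Hyperbolicity.} By Lemma~\ref{lem:segments} and compactness, the functions
\[
t\longmapsto\sup_{x\in\K_\bb}\big\|d\phi^{\pm t}|_{E^\mp_x}\big\|
\]
tend to $0$ as $t\to+\infty$. Being submultiplicative and locally bounded, they decay exponentially.

\emph{The non-wandering set.} If $\Gamma gH$ is non-wandering, Lemma~\ref{lem:segments} with $h=g$ and Lemma~\ref{lem:diag} show that it lies in $\K_\bb$. Conversely, let $\gamma\in\Gamma\setminus\{e\}$ and choose $g$ with $(g^+,g^-)=\xi(\gamma^+,\gamma^-)$. Then $\gamma=g\ell g^{-1}$ with $\ell\in L$, and $\gamma^n=g\ell^ng^{-1}$ is a contracting return. So $\bb(\ell)>0$ by Lemma~\ref{lem:escape}, and $\phi^{\bb(\ell)}(gH)=\gamma gH$ shows that $\Gamma gH$ is periodic. Since $\widetilde\K_\bb\to\Lambda$ is locally trivial, \ref{H3} implies that these periodic points are dense in $\K_\bb$. The non-wandering set is closed and contains all periodic points. Hence it equals $\K_\bb$, which is also the closure of the periodic points.

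\emph{The basic set.} Suppose that $x=\Gamma gH$ has a relatively compact orbit. Lemma~\ref{lem:segments}, applied to long segments starting at $x$ and to long segments ending at $x$, gives $g^\pm\in\xi^\pm(\bd)$. So $x\in\K_\bb$, and therefore $\bigcap_t\phi^t(U)=\K_\bb$ for every relatively compact neighborhood $U$ of $\K_\bb$. Finally, a torsion-free group that is not cyclic is not virtually cyclic. For such $\Gamma$, a dense orbit in $\bdd$ given by \ref{H3} yields a dense flow line in $\K_\bb$.
\end{proof}

\section{The canonical \texorpdfstring{$1$}{1}-form}\label{sec:contact}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
The pullback of $\tau$ to $G$ is the left-invariant form $\beta=\B(X_\bb,\cdot)$ of \ref{L2}. For $Y,Y'\in\fn^-\oplus\fn^+$, the Maurer--Cartan equation gives
\[
d\tau(g\cdot Y,g\cdot Y')=-\beta([Y,Y'])=-\B([X_\bb,Y],Y').
\]
The Killing form is non-degenerate on $\fn^-\oplus\fn^+$. So $d\tau$ is non-degenerate on $\ker\tau$ exactly when $\ad X_\bb$ is invertible on this space. Its eigenvalues there are the numbers $\pm\alpha(X_\bb)=\pm\B(\beta,\alpha)$ with $\alpha\in\Sigma^+_\Theta$.
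\end{proof}

In \cite{DMS2}, Theorem C(3) tests $\beta$ only against the fundamental weights $w_\alpha$ with $\alpha\in\Theta$, and \S9 only against the simple roots $\alpha\in\Theta$. The second test agrees with ours when $\beta$ is dominant. In general neither is sufficient.

\begin{ex}\label{ex:contact}
Let $G=\mathrm{SL}(4,\R)$ and $\Theta=\Delta$. Let $\Gamma$ be the image of a torsion-free cocompact lattice of $\mathrm{SL}(2,\R)$ under the irreducible representation. Its limit cone is the ray through $\operatorname{diag}(3,1,-1,-3)$. The form $\beta=x_1+2x_2+x_3-4x_4$ takes the value $16$ on this vector, so it lies in the interior of the dual cone. Up to a positive factor, $X_\bb=\operatorname{diag}(1,2,1,-4)$. On this matrix the fundamental weights take the values $1,3,4$ and the simple roots take the values $-1,1,5$. However, the root $x_1-x_3$ vanishes, so $\tau$ is not a contact form.
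\end{ex}

\begin{thebibliography}{GGKW}

\bibitem[AMS]{AMS} H.~Abels, G.~Margulis and G.~Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

\bibitem[Ben]{Ben} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem[BCLS]{BCLS} M.~Bridgeman, R.~Canary, F.~Labourie and A.~Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. \textbf{25} (2015), 1089--1179.

\bibitem[DMS1]{DMS1} B.~Delarue, D.~Monclair and A.~Sanders, \emph{Locally homogeneous Axiom A flows I: projective Anosov subgroups and exponential mixing}, Geom. Funct. Anal. \textbf{35} (2025), 673--735.

\bibitem[DMS2]{DMS2} B.~Delarue, D.~Monclair and A.~Sanders, \emph{Locally homogeneous Axiom A flows II: geometric structures for Anosov subgroups}, arXiv:2502.20195.

\bibitem[ELO]{ELO} S.~Edwards, M.~Lee and H.~Oh, \emph{Haar local mixing for transverse subgroups}, arXiv:2611.20681.

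\bibitem[GH]{GH} \'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. \textbf{83}, Birkh\"auser, 1990.

\bibitem[Gro]{Gro} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, Springer, 1987, 75--263.

\bibitem[BLW]{BLW} Y.~Guedes Bonthonneau, T.~Lefeuvre and T.~Weich, \emph{The spectrum of Anosov representations}, arXiv:2603.24519.

\bibitem[GGKW]{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. \textbf{21} (2017), 485--584.

\bibitem[GW]{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012), 357--438.

\bibitem[KLP]{KLP} M.~Kapovich, B.~Leeb and J.~Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. \textbf{3} (2017), 808--898.

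\bibitem[KOW]{KOW} D.~M.~Kim, H.~Oh and Y.~Wang, \emph{Properly discontinuous actions, growth indicators, and conformal measures for transverse subgroups}, Math. Ann. (2025).

\bibitem[Kna]{Kna} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Progr. Math. \textbf{140}, Birkh\"auser, 2002.

\bibitem[Lab]{Lab} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem[Sam]{Sam} A.~Sambarino, \emph{A report on an ergodic dichotomy}, Ergodic Theory Dynam. Systems \textbf{44} (2024), 236--289.

\bibitem[WYZ]{WYZ} T.~Wang, Z.~Yao and T.~Zhang, \emph{Geometric finiteness in paracomplex hyperbolic spaces}, arXiv:2609.07628.

\end{thebibliography}

\end{document}
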